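\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wwkl}{\mathsf{WWKL}_0}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\rcol}{\mathsf{RCOLOR}}
\newcommand{\rcsp}{\mathsf{RCSP}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\wrsg}{\mathsf{wRSg}}
\newcommand{\wrsgr}{\mathsf{wRSgr}}
\newcommand{\lin}{\mathrm{LIN}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}

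\title{Ramsey-type constraint satisfaction and recursion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite relational structure $\Gamma$ with constants, the Ramsey-type constraint satisfaction principle $\rcsp(\Gamma)$ asks for infinitely many values of a satisfying assignment to an infinite system of $\Gamma$-constraints. We show that the main dividing lines of finite constraint satisfaction reappear in the reverse mathematics of these principles. Over $\rca$, the principle $\rcsp(\Gamma)$ is provable exactly when $\Gamma$ has width~$1$. It implies the diagonally non-recursive principle exactly when $\Gamma$ does not have bounded width. It is equivalent to Ramsey-type weak K\"onig's lemma exactly when $\Gamma$ lies on the NP-complete side of the Bulatov--Zhuk dichotomy. All separations are by $\omega$-models, and none depends on a complexity-theoretic assumption. In particular, the Ramsey-type coloring principle for bipartite graphs implies neither Ramsey-type weak K\"onig's lemma nor the diagonally non-recursive principle, which answers a question of Bienvenu, Patey, and Shafer. We also answer a question of Fiori-Carones, Shafer, and Sold\`a by showing that two applications of the weak Rival--Sands theorem do not uniformly yield Ramsey's theorem for pairs.
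\end{abstract}

\maketitle

\section{Introduction}

A Ramsey-theoretic statement asks for an infinite set $H$ on which some structure is simple. Since the work of Jockusch~\cite{Jockusch}, recursion theorists have measured how hard such sets are to find. The answer can change considerably when the part of the structure outside $H$ has a say as well. Fiori-Carones, Shafer, and Sold\`a~\cite{FSS} showed this for the inside/outside Ramsey theorem of Rival and Sands, which is strictly stronger than Ramsey's theorem for pairs ($\rt^2_2$). We study another kind of outside condition, namely that the pattern on $H$ extend to a solution of a problem posed on the whole structure. The basic example is the following principle of Bienvenu, Patey, and Shafer~\cite{BPS}.

\begin{Definition}
The \emph{Ramsey-type $k$-coloring principle} ($\rcol_k$) is the following statement. If every finite subgraph of an infinite graph $G$ is $k$-colorable, then there is an infinite set $H$ of vertices such that every finite subgraph of $G$ has a $k$-coloring in which all of its vertices from $H$ get color $0$.
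\end{Definition}

This is a relative of Flood's \emph{Ramsey-type weak K\"onig's lemma} ($\rwkl$), which isolates a form of compactness provable from $\rt^2_2$ and implies the diagonally non-recursive principle $\dnr$~\cite{Flood}. Bienvenu, Patey, and Shafer proved that $\rcol_k$ is equivalent to $\rwkl$ for $k \geq 3$, and that weak weak K\"onig's lemma does not imply $\rcol_2$. They asked whether $\rcol_2$ implies $\rwkl$, or even $\dnr$. The question is still listed as open in the December 2024 version of Patey's problem list~\cite{PateyOpen}. Patey~\cite{PateySat} also sorted the Ramsey-type versions of Boolean satisfiability problems into finitely many classes, and left open whether the non-trivial classes are distinct.

We treat all finite constraint satisfaction problems at once. A \emph{template} is a finite relational structure $\Gamma$ that has equality and all singletons among its relations. The principle $\rcsp(\Gamma)$ says that, given a locally satisfiable system of $\Gamma$-constraints and an infinite set of variables, infinitely many of those variables can consistently be given the same value. The remaining terms in the next theorem are standard in constraint satisfaction and are recalled in Section~\ref{sec-csp}.

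\begin{Theorem}\label{thm-main}
Let $\Gamma$ be a template. Then $\rca + \rwkl \vdash \rcsp(\Gamma)$, and the following hold.
\begin{enumerate}
\item $\rca \vdash \rcsp(\Gamma)$ if and only if $\Gamma$ has width $1$.
\item $\rca + \rcsp(\Gamma) \vdash \dnr$ if and only if $\Gamma$ does not have bounded width.
\item $\rca + \rcsp(\Gamma) \vdash \rwkl$ if and only if $\Gamma$ pp-constructs the complete graph $K_3$.
\end{enumerate}
Every non-implication is witnessed by an $\omega$-model.
\end{Theorem}

A template that does not pp-construct $K_3$ is called \emph{Taylor}. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that the finite satisfaction problem of a Taylor template is solvable in polynomial time, while that of any other template is NP-complete. So, if $\mathrm{P} \neq \mathrm{NP}$, then $\rcsp(\Gamma)$ is equivalent to $\rwkl$ precisely when the finite problem is NP-complete. Theorem~\ref{thm-main} gives the following four classes.

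\begin{center}
\small
\begin{tabular}{lll}
Template & Examples & Strength of $\rcsp(\Gamma)$\\ \hline
width $1$ & Horn satisfiability & provable in $\rca$\\
bounded width, not width $1$ & $2$-coloring, $2$-SAT & unprovable, does not imply $\dnr$\\
Taylor, not bounded width & linear equations mod $p$ & implies $\dnr$, strictly below $\rwkl$\\
not Taylor & $3$-coloring, $3$-SAT & equivalent to $\rwkl$
\end{tabular}
\end{center}

These distinctions are lost if one asks for total satisfying assignments, since $2$-coloring is then already equivalent to weak K\"onig's lemma~\cite{Hirst}. The closest analog that we know is in set theory. K\'atay, T\'oth, and Vidny\'anszky~\cite{KTV} showed over $\mathsf{ZF}$ that compactness for a template is equivalent to the Boolean prime ideal theorem exactly on the NP-complete side of the dichotomy.

The implications in Theorem~\ref{thm-main}, and the case of width $1$, are proved in Section~\ref{sec-imp}. The substance of the theorem is in the other two separations.

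Section~\ref{sec-prop} introduces a notion of forcing for systems in which values propagate from one variable to another. Its starting point is the proof in~\cite[Theorem~7.8]{FSS} that $\dnr$ does not Weihrauch reduce to the weak Rival--Sands theorem. There, an r.e.\ family of finite sets known to extend to solutions turns a Turing functional into a total recursive function. That argument defeats one functional. Our forcing defeats all functionals with a single solution, and it already settles the question about $\rcol_2$.

Section~\ref{sec-tree} builds an instance of $\rwkl$ that remains hard after any finite number of uses of this forcing and of random oracles. The treatment of random oracles by a majority argument follows~\cite{BPS}. The new point is that even separate finite pieces of solutions are hard to find.

Section~\ref{sec-taylor} shows that these two tools solve every instance over a Taylor template, and that the forcing alone suffices under bounded width. Here we use the absorption theorem of Barto and Kozik~\cite{BKabs} as strengthened by Zhuk~\cite{Zhuk}. The division into an absorbing case and a case with a simple quotient is also taken from their work.

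Section~\ref{sec-wrsg} returns to the weak Rival--Sands theorem, where the same concern with finite pieces of solutions answers a question from~\cite{FSS}.

Besides Theorem~\ref{thm-main}, our main results are these.
\begin{itemize}
\item One $\omega$-model satisfies $\rcsp(\Gamma)$ for all $\Gamma$ of bounded width and contains no diagonally non-recursive function (Theorem~\ref{thm-models}). Hence $\rcol_2$ implies neither $\dnr$ nor $\rcol_3$.
\item One $\omega$-model satisfies weak weak K\"onig's lemma and $\rcsp(\Gamma)$ for all Taylor $\Gamma$, but does not satisfy $\rwkl$ (Theorem~\ref{thm-models}).
\item A Weihrauch reduction of $\rt^2_2$ to the weak Rival--Sands theorem needs three successive applications (Theorem~\ref{thm-wrsg}).
\end{itemize}

\section{Reverse mathematics preliminaries}

See~\cite{Simpson} for the system $\rca$. We write $\Nb$ for the natural numbers of the theory and $\omega$ for the standard ones. An $\omega$-model of $\rca$ is identified with its Turing ideal. We write $\Phi_e$ for the $e$th Turing functional, $\varphi_e$ for the $e$th partial recursive function, and $W_e$ for the $e$th r.e.\ set.

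\begin{Definition}{\ }
\begin{itemize}
\item A function $g$ is \emph{diagonally non-recursive} relative to $Z$ if $g(e) \neq \Phi_e(Z)(e)$ whenever the latter is defined. The principle $\dnr$ states that there is such a function for every $Z$.
\item A set $H$ is \emph{homogeneous} for a tree $T \subseteq 2^{<\Nb}$ if there is a $d < 2$ such that $T$ has strings $\sigma$ of every length with $\sigma(i) = d$ for all $i \in H$ below $|\sigma|$. The principle $\rwkl$ states that every infinite tree $T \subseteq 2^{<\Nb}$ has an infinite homogeneous set.
\end{itemize}
\end{Definition}

\begin{Theorem}[\cite{BPS}]\label{thm-bps}
$\rca \vdash \rcol_3 \leftrightarrow \rwkl$.
\end{Theorem}

A Turing ideal satisfies weak weak K\"onig's lemma ($\wwkl$) if, for each of its sets $Z$, it contains a set that is Martin-L\"of random relative to $Z$.

We use two elementary facts without further comment. Every infinite $Z$-r.e.\ set has an infinite $Z$-recursive subset. Also, if $D$ is finite and $P \subseteq D^\omega$ is a $\Pi^0_1(Z)$ class, then by compactness the collection of clopen sets disjoint from $P$ is $Z$-r.e.

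\section{Constraint satisfaction preliminaries}\label{sec-csp}

A general reference for this section is~\cite{BKW}. A \emph{structure} $\Gamma$ is a non-empty finite set $D$ together with finitely many relations on $D$. It is a \emph{template} if these include equality and $\{d\}$ for every $d \in D$.

A \emph{constraint} is an expression $R(x_1, \dots, x_k)$, where $R$ is a relation of $\Gamma$ and the variables $x_i$ are natural numbers. An \emph{instance} is a sequence of constraints. We allow blank entries, so a recursive instance amounts to an r.e.\ set of constraints. An instance is \emph{locally satisfiable} if each of its finite initial segments has a satisfying assignment with values in $D$.

\begin{Definition}
A set $H$ is \emph{homogeneous} for an instance $\mc{C}$, \emph{with value} $d \in D$, if $\mc{C}$ remains locally satisfiable when every variable in $H$ is required to take the value $d$.

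The principle $\rcsp(\Gamma)$ is the following statement. For every locally satisfiable instance $\mc{C}$ over $\Gamma$ and every infinite $X \subseteq \Nb$, there is an infinite $H \subseteq X$ that is homogeneous for $\mc{C}$.
\end{Definition}

The structure $K_k$ has $k$ elements and the single relation $\neq$. By permuting colors, $\rcsp(K_k)$ implies $\rcol_k$. For a prime $p$, the structure $\lin_p$ has domain $\mathbb{Z}/p\mathbb{Z}$ and the relations $ax + by + cz = d$ with $(a,b,c) \neq (0,0,0)$.

A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of atomic formulas. A \emph{pp-power} of $\Gamma$ is a structure with domain $D^m$ whose relations, read as relations on $D$, are pp-definable in $\Gamma$. Following~\cite{BOP}, $\Gamma$ \emph{pp-constructs} $\Delta$ if there are homomorphisms in both directions between $\Delta$ and some pp-power of $\Gamma$.

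The \emph{power structure} of $\Gamma$ has as its elements the non-empty subsets of $D$. In it, $R(U_1, \dots, U_k)$ holds if some subset of $R$ has projections $U_1, \dots, U_k$. A template has \emph{width $1$} if there is a homomorphism from its power structure to it. It has \emph{bounded width} if its finite satisfaction problem is decided by checking local consistency, that is, if unsatisfiability is expressible in Datalog~\cite{FV}. We use bounded width only through Theorem~\ref{thm-algebra}.

Now let $\Gamma$ be a template. A \emph{polymorphism} is an operation $f \colon D^n \to D$ that preserves every relation of $\Gamma$ when applied coordinatewise. A relation is \emph{invariant} if every polymorphism preserves it. An invariant subset is a \emph{subuniverse}, and an invariant equivalence relation on a subuniverse is a \emph{congruence}.

A \emph{divisor} is a quotient $S = A/\alpha$ of a non-empty subuniverse $A$ by a congruence $\alpha$. Polymorphisms act on divisors and their powers, so the preceding terms apply to these as well. Because $\Gamma$ has all singletons, every polymorphism satisfies $f(d, \dots, d) = d$. Thus congruence classes are subuniverses, and fixing a coordinate of an invariant relation gives an invariant relation.

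\begin{Definition}
Let $S$ be a divisor.
\begin{itemize}
\item $S$ is \emph{simple} if it has exactly two congruences.
\item $S$ is \emph{abelian} if the diagonal of $S \times S$ is a class of some congruence of $S \times S$.
\item A subuniverse $B \subseteq S$ is \emph{$3$-absorbing} if there is a ternary polymorphism $t$ such that $t(u,v,w) \in B$ whenever $u,v,w \in S$ and at least two of them are in $B$.
\item A relation $R \subseteq S \times S$ is \emph{subdirect} if both of its projections are $S$. It is \emph{linked} if it is connected when viewed as a bipartite graph between two copies of $S$.
\end{itemize}
\end{Definition}

The next theorem lists all the results that we import from this subject.

\begin{Theorem}\label{thm-algebra}
Let $\Gamma$ be a template.
\begin{enumerate}
\item\label{it-galois} A non-empty relation on $D$ is pp-definable in $\Gamma$ if and only if it is invariant~\cite{Geiger}.
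\item\label{it-bw} The following are equivalent~\cite{LZ,BKbw,Valeriote}: $\Gamma$ has bounded width; $\Gamma$ does not pp-construct $\lin_p$ for any prime $p$; no divisor with at least two elements is abelian. Moreover, these conditions imply that $\Gamma$ is Taylor.
\item\label{it-abs} Suppose that $\Gamma$ is Taylor, that $S$ is a divisor, and that $R \subsetneq S \times S$ is invariant, subdirect, and linked. Then $S$ has a non-empty proper $3$-absorbing subuniverse~\cite{BKabs,Zhuk}.
\end{enumerate}
\end{Theorem}

For the ternary form of the absorption theorem in item~(\ref{it-abs}), see also~\cite[Section~3]{BBBKZ}. It is stated there for algebras with a Taylor operation. A template has a Taylor polymorphism if and only if it does not pp-construct $K_3$~\cite{BOP,BKW}, and that operation is inherited by all divisors.

\section{The reverse mathematics of Ramsey-type constraint satisfaction}\label{sec-imp}

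We first show that the principles respect pp-constructions.

\begin{Lemma}\label{lem-pp}
If the template $\Gamma$ pp-constructs the structure $\Delta$, then $\rca + \rcsp(\Gamma) \vdash \rcsp(\Delta)$.
\end{Lemma}

\begin{proof}
Fix a pp-power $\Gamma^*$ with domain $D^m$ and homomorphisms $g \colon \Delta \to \Gamma^*$ and $h \colon \Gamma^* \to \Delta$. Let $\mc{C}$ be a locally satisfiable instance over $\Delta$, and let $X$ be infinite. Replace each variable $x$ by $m$ variables $x^1, \dots, x^m$. Replace each constraint by the corresponding pp-definition, using fresh variables for the quantifiers. The resulting instance $\mc{C}^*$ over $\Gamma$ is locally satisfiable because of $g$.

Apply $\rcsp(\Gamma)$ to $\mc{C}^*$ and $\{x^1 : x \in X\}$. This gives an infinite $H_1 \subseteq X$ and a value $d_1$ such that the constraints $x^1 = d_1$ for $x \in H_1$ may be added without losing local satisfiability. Add them, and repeat with $\{x^2 : x \in H_1\}$, and so on. After $m$ rounds we have an infinite $H_m \subseteq X$ and values $d_1, \dots, d_m$. Then $H_m$ is homogeneous for $\mc{C}$ with value $h(d_1, \dots, d_m)$.
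\end{proof}

\begin{Proposition}\label{prop-rwkl}
Let $\Gamma$ be a template. Then $\rca + \rwkl \vdash \rcsp(\Gamma)$. If $\Gamma$ pp-constructs $K_3$, then also $\rca + \rcsp(\Gamma) \vdash \rwkl$.
\end{Proposition}

\begin{proof}
Given $\mc{C}$ and $X$, fix $d \in D$. Let $T$ consist of those $\sigma \in 2^{<\Nb}$ for which the first $|\sigma|$ constraints have a satisfying assignment such that, for each $i < |\sigma|$, the $i$th element of $X$ gets the value $d$ if and only if $\sigma(i) = 1$. This is an infinite tree.

An infinite homogeneous set for $T$ yields either an infinite subset of $X$ that is homogeneous with value $d$, or an infinite $X_1 \subseteq X$ on which the value $d$ can be prohibited without losing local satisfiability. In the second case, retain the prohibition and repeat with $X_1$ and another value. The second case cannot occur for all $|D|$ values.

The converse follows from Lemma~\ref{lem-pp} and Theorem~\ref{thm-bps}.
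\end{proof}

\begin{Proposition}\label{prop-w1}
If the template $\Gamma$ has width $1$, then $\rca \vdash \rcsp(\Gamma)$.
\end{Proposition}

\begin{proof}
Let $h$ be a homomorphism from the power structure to $\Gamma$. Given $\mc{C}$ and $X$, let $A_n(x)$ be the set of values that $x$ takes in satisfying assignments to the first $n$ constraints. These sets are non-empty and decrease with $n$. For each $n$, the assignment $x \mapsto h(A_n(x))$ satisfies the first $n$ constraints.

Among the finitely many subsets of $D$, choose a minimal $A$ such that unboundedly many $x \in X$ satisfy $\exists n\, (A_n(x) = A)$. By minimality there is a $b$ such that no $A_n(x)$ with $x \in X$ and $x > b$ is a proper subset of $A$. Let $H$ be an infinite subset of the unbounded $\Sigma^0_1$ class $\{x \in X : x > b \wedge \exists n\, (A_n(x) = A)\}$. Given finitely many members $x$ of $H$, we have $A_n(x) = A$ for all of them once $n$ is large. Hence $H$ is homogeneous with value $h(A)$.
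\end{proof}

\begin{Proposition}\label{prop-notw1}
If the template $\Gamma$ does not have width $1$, then $\rcsp(\Gamma)$ fails in the $\omega$-model of recursive sets.
\end{Proposition}

\begin{proof}
Let $\mc{B}$ be the set of non-empty subuniverses of $D$, and let $M = \prod_{B \in \mc{B}} B \subseteq D^{\mc{B}}$. Write $\langle U \rangle$ for the closure of $U$ under polymorphisms.

Consider $a = (a_B)_{B \in \mc{B}} \in M$. The map $U \mapsto a_{\langle U \rangle}$ is not a homomorphism from the power structure to $\Gamma$. So there are a relation $R$ of $\Gamma$ and a non-empty $R_0 \subseteq R$ such that $(a_{B_1}, \dots, a_{B_k}) \notin R$, where $B_1, \dots, B_k$ are the projections of $\langle R_0 \rangle$. Note that $\langle R_0 \rangle \subseteq R$. Put
\[
T_a = \{(u^1, \dots, u^k) \in M^k : (u^1_{B_1}, \dots, u^k_{B_k}) \in \langle R_0 \rangle\}.
\]
Every unary projection of $T_a$ is $M$, and $(a, \dots, a) \notin T_a$. By Theorem~\ref{thm-algebra}(\ref{it-galois}), the structure $\Delta$ with domain $D^{\mc{B}}$ and relations $M$ and $T_a$, for $a \in M$, is a pp-power of $\Gamma$. By Lemma~\ref{lem-pp}, it suffices to enumerate a locally satisfiable instance over $\Delta$ with no infinite recursive homogeneous set.

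Include the constraint $M(x)$ for every $x$. At any stage, the \emph{components} are the classes of the equivalence relation generated by occurring in a common constraint. List the pairs $(e,a) \in \omega \times M$ as requirements, and let one requirement act at a time. Requirement number $i$, say $(e,a)$ with $T_a$ of arity $k$, acts at most once. It does so when $W_e$ has elements $x_1, \dots, x_k$ in distinct components, none of which contains a variable $\leq i$. It then adds the constraint $T_a(x_1, \dots, x_k)$.

By induction on the stages, every variable can take every value in $M$ in some satisfying assignment. Indeed, the property survives joining distinct components by a relation whose unary projections are $M$. So the instance is locally satisfiable.

The component of $x$ is changed only by requirements $i < x$, so all final components are finite. If $W_e$ is infinite, then every requirement $(e,a)$ therefore acts, and $W_e$ is not homogeneous with any value.
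\end{proof}

The next proof is a linear version of Flood's proof~\cite{Flood} that $\rwkl$ implies $\dnr$.

\begin{Proposition}\label{prop-dnr}
If the template $\Gamma$ does not have bounded width, then $\rca + \rcsp(\Gamma) \vdash \dnr$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm-algebra}(\ref{it-bw}) and Lemma~\ref{lem-pp}, we may use $\rcsp(\lin_p)$ for some prime $p$. Let $Z$ be given, and let $X$ be the set of even variables. Whenever $\Phi_e(Z)(e)$ converges to a code of a pair $(F,d)$ with $F \subseteq X$, $|F| = 2^e$, and $d \in \mathbb{Z}/p\mathbb{Z}$, enumerate the equation
\[
\sum_{x \in F} x = 2^e d + 1.
\]
Express it by ternary equations, using fresh odd variables for the partial sums.

Since $2^e > \sum_{i < e} 2^i$, the equation for $e$ has a variable that occurs in no equation for a smaller index. Thus any finitely many of the equations can be solved in order of increasing $e$.

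Let $H \subseteq X$ be infinite and homogeneous with value $d$. Let $g(e)$ code the pair consisting of the set of the first $2^e$ elements of $H$ and the value $d$. If $g(e) = \Phi_e(Z)(e)$, then the equation for $e$ contradicts homogeneity. So $g$ is diagonally non-recursive relative to $Z$.
\end{proof}

\section{Forcing with propagating values}\label{sec-prop}

From here on we work with the standard natural numbers. Both separations are obtained by preserving properties of the following kind.

\begin{Definition}
A \emph{target} is an r.e.\ set $T \subseteq \omega \times \omega$. A set $Z$ \emph{meets} $T$ if every total $g \leqT Z$ satisfies $(n, g(n)) \in T$ for infinitely many $n$.
\end{Definition}

For example, $Z$ meets $T_{\mathrm{diag}} = \{(e,v) : \varphi_e(e) = v\}$ if and only if $Z$ computes no diagonally non-recursive function. This is because a function that agrees with $e \mapsto \varphi_e(e)$ only finitely often has a diagonally non-recursive finite variant.

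\begin{Lemma}\label{lem-prop}
Let $P \subseteq D^\omega$ be a non-empty $\Pi^0_1(Z)$ class, let $B \subseteq D$, and let $X$ be an infinite $Z$-recursive set. Call $F \subseteq X$ \emph{extendible} if some $s \in P$ has $s[F] \subseteq B$. Write $x \Rightarrow y$ if every $s \in P$ with $s(x) \in B$ has $s(y) \in B$. Assume the following.
\begin{enumerate}[(i)]
\item If $F \subseteq X$ is finite and extendible, then $F \cup \{x\}$ is extendible for all but finitely many $x \in X$.
\item Every infinite $Z$-recursive subset of $X$ has distinct elements $x$ and $y$ with $x \Rightarrow y$.
\end{enumerate}
Then there is an infinite extendible $H \subseteq X$ such that $Z \oplus H$ meets every target that $Z$ meets.
\end{Lemma}

\begin{proof}
The relation $\Rightarrow$ is reflexive, transitive, and $Z$-r.e. For $Y \subseteq X$, a \emph{$Y$-block} is a pair $(r,E)$, where $r \in Y$ and $E$ is a finite, possibly empty, subset of $Y$ with $r \Rightarrow y$ for all $y \in E$. If $F \cup \{r\}$ is extendible, then so is $F \cup E$.

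A \emph{condition} is a triple $(F,Y,\mc{W})$ with the following properties.
\begin{itemize}
\item $F \subseteq X$ is finite and extendible.
\item $Y \subseteq X$ is infinite and $Z$-recursive, and its elements are greater than those of $F$.
\item $\mc{W}$ is a $Z$-r.e.\ family of finite sets, and $F \cup E \notin \mc{W}$ for every $Y$-block $(r,E)$.
\end{itemize}
In particular, $F \notin \mc{W}$. A condition $(F',Y',\mc{W}')$ \emph{extends} $(F,Y,\mc{W})$ if $F \subseteq F' \subseteq F \cup Y$, $Y' \subseteq Y$, and $\mc{W}' \supseteq \mc{W}$. The triple $(\emptyset, X, \emptyset)$ is a condition.

The third requirement concerns only one block at a time, whereas $H$ will be a union of infinitely many. The following claim bridges this gap.

\medskip

\noindent\emph{Claim.} Let $(F,Y,\mc{W})$ be a condition, and let $((r_n,E_n) : n \in \omega)$ be a $Z$-recursive sequence of $Y$-blocks with $r_n \geq n$. Then, for some $n$, the condition has an extension of the form $(F \cup E_n, Y', \mc{W})$.

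\medskip

Suppose not. By (i), we may drop finitely many terms and assume that every $F \cup E_n$ is extendible. Define uniformly $Z$-r.e.\ sets
\[
V_n = \{r \in Y : \text{there is a $Y$-block $(r,E)$ with $F \cup E_n \cup E \in \mc{W}$}\}.
\]
Each $V_n$ intersects every infinite $Z$-r.e.\ set $U \subseteq Y$. To see this, take an infinite $Z$-recursive $Y' \subseteq U$ lying above $F \cup E_n$. As $(F \cup E_n, Y', \mc{W})$ is not a condition, some $Y'$-block $(r,E)$ has $F \cup E_n \cup E \in \mc{W}$. Then $r \in U \cap V_n$.

Applying this to the tails of $U$ shows that $U \cap V_n$ is again an infinite $Z$-r.e.\ set. Hence the intersection of $\{r_n : n \in \omega\}$ with any finitely many of the sets $V_n$ is infinite. We can therefore find, recursively in $Z$, indices $n_0, n_1, \dots$ such that $r_{n_0} < r_{n_1} < \cdots$ and $r_{n_j} \in V_{n_i}$ whenever $i < j$.

By (ii), there are $i < j$ such that $r_{n_i} \Rightarrow r_{n_j}$ or $r_{n_j} \Rightarrow r_{n_i}$. Let $r$ be $r_{n_i}$ in the first case and $r_{n_j}$ in the second. Take a $Y$-block $(r_{n_j},E)$ with $F \cup E_{n_i} \cup E \in \mc{W}$. By transitivity, $(r, E_{n_i} \cup E)$ is a $Y$-block. This contradicts that $(F,Y,\mc{W})$ is a condition, and the claim is proved.

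\medskip

We build a sequence of conditions, each extending the last, and let $H$ be the union of their first components. Each first component is an initial segment of $H$, and $H$ is extendible by compactness. Applying the claim to blocks of the form $(r,\{r\})$ enlarges the first component. Doing so infinitely often makes $H$ infinite.

The remaining requirements, of which there are countably many, are indexed by a functional $\Phi$, a target $T$ that $Z$ meets, and a number $m$. We must make $\Phi(Z \oplus H)$ partial or arrange that $(n, \Phi(Z \oplus H)(n)) \in T$ for some $n \geq m$. Let $\mc{W}_n$ be the family of finite sets $G$ such that $\Phi(Z \oplus G)(n)$ converges while querying $G$ only at numbers $\leq \max G$. Let $(F,Y,\mc{W})$ be the current condition.

First suppose that it has an extension of the form $(F, Y', \mc{W} \cup \mc{W}_n)$. Take this extension. Then arbitrarily long initial segments of $H$ lie outside $\mc{W}_n$, so $\Phi(Z \oplus H)(n)$ diverges.

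Now suppose that there is no such extension. Taking $Y' = \{y \in Y : y \geq n\}$ shows that, for every $n$, there is a $Y$-block $(r_n,E_n)$ with $r_n \geq n$ and $F \cup E_n \in \mc{W} \cup \mc{W}_n$. Necessarily $F \cup E_n \in \mc{W}_n$. Such blocks can be found recursively in $Z$, so
\[
g(n) = \Phi(Z \oplus (F \cup E_n))(n)
\]
defines a total $Z$-recursive function. The set $\{n \geq m : (n,g(n)) \in T\}$ is infinite and $Z$-r.e. Apply the claim to the blocks indexed by an infinite $Z$-recursive subset of it. We obtain an extension with first component $F \cup E_n$, for some $n \geq m$ with $(n,g(n)) \in T$. Then $\Phi(Z \oplus H)(n) = g(n)$, as required.
\end{proof}

The bipartite case needs no algebra, so we give it right away.

\begin{Corollary}
There is an $\omega$-model of $\rca + \rcol_2$ in which $\dnr$ fails.
\end{Corollary}

\begin{proof}
Let $Z$ meet $T_{\mathrm{diag}}$, and let $G \leqT Z$ be an infinite bipartite graph with vertex set $X$. It suffices to find an $\rcol_2$-solution $H$ such that $Z \oplus H$ meets $T_{\mathrm{diag}}$, for then we may iterate. We may assume that no solution is $Z$-recursive. Then every component of $G$ is finite, since one side of an infinite component would be an infinite $Z$-r.e.\ solution.

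Apply Lemma~\ref{lem-prop} with $P$ the class of $2$-colorings of $G$ and $B = \{0\}$. Condition (i) holds because the components are finite. If (ii) fails for $Y$, then no two vertices of $Y$ are joined by a path of even length. So each component contains at most two vertices of $Y$. If only finitely many components contain two, remove them from $Y$. Otherwise, enumerate the connected pairs from $Y$ and take one vertex from each. Either way we get an infinite $Z$-r.e.\ set of vertices from distinct components, and hence a $Z$-recursive solution. So (ii) holds.
\end{proof}

\section{A hard instance of Ramsey-type weak K\"onig's lemma}\label{sec-tree}

We now find targets that obstruct $\rwkl$ and that remain met when a random oracle is added.

\begin{Definition}
An \emph{$n$-guess} is a pair $(K,d)$, where $K$ is a set of $n$ numbers, all at least $n$, and $d < 2$. An \emph{$n$-test} is a finitely supported, rational-valued probability measure on $n$-guesses. A class $Q \subseteq 2^\omega$ \emph{refutes} $(K,d)$ if no member of $Q$ is constantly $d$ on $K$.
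\end{Definition}

\begin{Lemma}\label{lem-tree}
There is a non-empty $\Pi^0_1$ class $Q \subseteq 2^\omega$ with the following property. For every $i$, if $\varphi_i(n)$ codes an $n$-test for all sufficiently large $n$, then there is an $n > i$ for which $\varphi_i(n)$ codes an $n$-test that gives measure greater than $1 - 1/(i+1)$ to the guesses refuted by $Q$.
\end{Lemma}

\begin{proof}
Let $\varepsilon_i = 1/(i+1)$ and $N_0 = 1$. Recursively choose $m_i > i$ and then $N_{i+1}$ so that
\[
N_i\Bigl(1 - \frac{1}{2N_i}\Bigr)^{m_i} < \frac{\varepsilon_i}{2}
\qquad\text{and}\qquad
\frac{m_i N_i}{N_{i+1}} < \frac{\varepsilon_i}{2}.
\]
We enumerate a set of \emph{forbidden} guesses. The class $Q$ consists of those $q \in 2^\omega$ such that, for each forbidden $(K,d)$, $q$ is not constantly $d$ on $K$.

At each stage there are finitely many pairwise disjoint finite intervals, called \emph{regions}, each owned by some index. A region owned by $j$ carries $N_j$ \emph{options}. These are partial functions from the region to $\{0,1\}$ with pairwise disjoint domains. We maintain the following property.
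\begin{itemize}
\item[($*$)] For every forbidden $(K,d)$, the set $K$ lies within a region, and every option of that region takes the value $1-d$ somewhere on $K$.
\end{itemize}
Choosing one option from each region respects all the guesses forbidden so far. So $Q$ is non-empty by compactness.

Each index acts at most once, and at each stage the least index that is ready acts. Index $i$ is ready if it has not acted and we have found an $n \geq m_i$ such that $\varphi_i(n)$ codes an $n$-test $\nu$ and $n$ lies above all regions currently owned by indices $j < i$.

Let $I_0$ be the least interval containing the sets of all guesses in the support of $\nu$. Let $I$ be the union of $I_0$ and the regions that intersect it. Those regions are owned by indices greater than $i$, so each has at least $N_{i+1}$ options. They are replaced by the single region $I$, owned by $i$.

To find options for $I$, consider the following random experiment. From each replaced region, choose a sequence of $N_i$ distinct options uniformly at random. For $\ell < N_i$, let $\beta_\ell$ be the union of the $\ell$th chosen options. Call a number \emph{reserved} if it lies in the domain of some $\beta_\ell$. Any given number is reserved with probability at most $N_i/N_{i+1}$.

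Independently, give each $x \in I$ a uniformly random label $(\ell,c)$, with $\ell < N_i$ and $c < 2$. Extend $\beta_\ell$ to $\gamma_\ell$ by putting $\gamma_\ell(x) = c$ for every unreserved $x$ with label $(\ell,c)$. The functions $\gamma_\ell$ have pairwise disjoint domains.

Say that $(K,d)$ is \emph{caught} if every $\gamma_\ell$ takes the value $1-d$ somewhere on $K$. Fix a guess $(K,d)$ in the support of $\nu$, and fix $m_i$ elements of $K$. The guess is caught provided that none of these elements is reserved and that every label $(\ell, 1-d)$ occurs among them. By the choice of $m_i$ and $N_{i+1}$, this fails with probability less than $\varepsilon_i$.

So, for some outcome of the experiment, the caught guesses have $\nu$-measure greater than $1 - \varepsilon_i$. Find such an outcome by a finite search. Make the $\gamma_\ell$ the options of $I$, and forbid the caught guesses in the support of $\nu$. Property~($*$) is preserved because each $\gamma_\ell$ extends an option of every replaced region.

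The regions owned by indices less than $i$ change only when such an index acts. Thus, if $\varphi_i(n)$ codes an $n$-test for all large $n$, then $i$ eventually acts. Its action gives the desired $n$.
\end{proof}

Fix this class $Q$, and from now on let \emph{refuted} mean refuted by $Q$. The set of refuted guesses is r.e. For $k \geq 1$, let $T_k$ be the target consisting of the pairs $(n,v)$ such that either $v$ does not code an $n$-test, or $v$ codes an $n$-test giving measure greater than $1 - 1/k$ to the refuted guesses.

\begin{Lemma}\label{lem-targets}{\ }
\begin{enumerate}
\item The empty set meets every $T_k$.
\item If $Z$ meets $T_1$, then $Z$ computes no infinite set on which a member of $Q$ is constant.
\item If $Z$ meets every $T_k$, then, for almost every $Y \in 2^\omega$, so does $Z \oplus Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): Let $g$ be total and recursive. We may assume that $g(n)$ codes an $n$-test for all large $n$. Now apply Lemma~\ref{lem-tree} to arbitrarily large indices for $g$.

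(2): Suppose that a member of $Q$ is constantly $d$ on an infinite $H \leqT Z$. Let $K_n$ consist of the first $n$ elements of $H$ that are at least $n$. The point masses at the guesses $(K_n,d)$ form a $Z$-recursive sequence of $n$-tests that give measure $0$ to the refuted guesses. So $Z$ does not meet $T_1$.

(3): Suppose otherwise. By countable additivity, there are a functional $\Phi$, numbers $k$ and $m$, and a set $\mc{A} \subseteq 2^\omega$ of positive measure with the following property. For all $Y \in \mc{A}$ and $n \geq m$, the value $\Phi(Z \oplus Y)(n)$ codes an $n$-test giving measure at least $1/k$ to the unrefuted guesses. By the Lebesgue density theorem, $\mc{A}$ has relative measure greater than $2/3$ in some cylinder $[\sigma]$.

Given $n \geq m$, use $Z$ to search for finitely many incomparable strings extending $\sigma$, each long enough to make $\Phi(Z \oplus {\cdot})(n)$ converge to a code of an $n$-test, whose cylinders cover more than half of $[\sigma]$. Let $\nu_n$ be the average of these tests, weighted by the measures of the cylinders.

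More than one sixth of the union of the cylinders lies in $\mc{A}$. Hence $\nu_n$ gives measure at least $1/(6k)$ to the unrefuted guesses. The sequence $(\nu_n : n \geq m)$ is $Z$-recursive, so $Z$ does not meet $T_{6k}$. This is a contradiction.
\end{proof}

\section{Taylor templates and templates of bounded width}\label{sec-taylor}

We need one consequence of the absorption theorem. Arguments of this kind are standard in the algebraic theory; compare~\cite[Section~3]{BBBKZ}.

\begin{Lemma}\label{lem-simple}
Let $\Gamma$ be a Taylor template, and let $S$ be a simple divisor with no non-empty proper $3$-absorbing subuniverse.
\begin{enumerate}
\item\label{it-binary} Every invariant subdirect $R \subseteq S \times S$ is either $S \times S$ or the graph of a permutation.
\item\label{it-function} Let $k \geq 2$, and let $R \subsetneq S^k$ be invariant and project onto $S^{k-1}$ whenever one coordinate is omitted. Then any $k-1$ coordinates of a member of $R$ determine the remaining one.
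\item\label{it-abelian} If there is a relation as in~(\ref{it-function}) with $k \geq 3$, then $S$ is abelian.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{it-binary}): View $R$ as a bipartite graph. Lying in the same connected component is a congruence on the left copy of $S$, because it is the transitive closure of $R \circ R^{-1}$. If this congruence is $S \times S$, then $R$ is linked, and $R = S \times S$ by Theorem~\ref{thm-algebra}(\ref{it-abs}). Otherwise it is equality. Then every element on the right has exactly one neighbor. Since $R$ is subdirect and $S$ is finite, $R$ is the graph of a permutation.

(\ref{it-function}): By symmetry, consider the last coordinate. For $\bar u \in S^{k-1}$, let $R(\bar u) = \{v : (\bar u, v) \in R\}$. Fixing all coordinates except the last one and one other gives an invariant subdirect binary relation. By~(\ref{it-binary}), each $R(\bar u)$ is therefore either $S$ or a singleton, and the same alternative holds for any two tuples that differ in one place. So the same alternative holds for all $\bar u$. As $R \neq S^k$, all the sets $R(\bar u)$ are singletons.

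(\ref{it-abelian}): Fix $k-3$ coordinates. We obtain an invariant ternary relation in which any two coordinates may be chosen freely and determine the third. It is the graph of a map $f \colon S \times S \to S$ that commutes with all polymorphisms. Fix $c \in S$. Then $f^{-1}(c)$ is invariant and is the graph of a permutation $\pi$, so $\pi$ commutes with all polymorphisms as well. The kernel of $(u,v) \mapsto f(u,\pi(v))$ is thus a congruence of $S \times S$. Its class over $c$ is the diagonal.
\end{proof}

\begin{Proposition}\label{prop-solve}
Let $\Gamma$ be a Taylor template. Fix a collection of targets, and call a set \emph{weak} if it meets all of them. Assume at least one of the following.
\begin{enumerate}[(a)]
\item $\Gamma$ has bounded width.
\item Whenever $Z$ is weak, $Z \oplus Y$ is weak for almost every $Y$.
\end{enumerate}
Let $Z_0$ be weak, let $\mc{C} \leqT Z_0$ be a locally satisfiable instance over $\Gamma$, and let $X_0 \leqT Z_0$ be infinite. Then there is an infinite $H \subseteq X_0$, homogeneous for $\mc{C}$, such that $Z_0 \oplus H$ is weak.
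\end{Proposition}

\begin{proof}
The satisfying assignments to $\mc{C}$ form a non-empty $\Pi^0_1(Z_0)$ class $P_0 \subseteq D^\omega$. It is closed under the coordinatewise action of polymorphisms. Consider the quadruples $(Z,P,X,A)$ such that
\begin{itemize}
\item $Z$ is weak and $Z_0 \leqT Z$;
\item $P \subseteq P_0$ is a non-empty $\Pi^0_1(Z)$ class closed under polymorphisms;
\item $X \subseteq X_0$ is infinite and $Z$-recursive;
\item $A \subseteq D$, and $s[X] \subseteq A$ for all $s \in P$.
\end{itemize}
One such quadruple is $(Z_0,P_0,X_0,D)$. Choose one with $|A|$ least. If $|A| = 1$, then $H = X$ is as desired, since weakness is closed downward under $\leqT$. We assume that $|A| > 1$ and derive a contradiction. We may replace $X$ by an infinite $Z$-recursive subset at any time.

For each $a \in A$, the set of $x \in X$ such that no $s \in P$ has $s(x) = a$ is $Z$-r.e. It is finite by the minimality of $|A|$. After removing finitely many elements from $X$, we thus have $\{s(x) : s \in P\} = A$ for all $x \in X$. In particular, $A$ is a subuniverse.

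Let $\mc{B}$ be the set of non-empty proper subuniverses of $A$. Minimality also gives the following.
\begin{itemize}
\item[($\dagger$)] There are no $B \in \mc{B}$, infinite $H \subseteq X$, and $s \in P$ such that $Z \oplus H$ is weak and $s[H] \subseteq B$.
\end{itemize}
Indeed, otherwise $(Z \oplus H, \{s \in P : s[H] \subseteq B\}, H, B)$ would be a quadruple with a smaller last entry.

\medskip

\noindent\emph{Step 1: no value set propagates to itself.}
For $B, C \in \mc{B}$, a \emph{witness} for $(B,C)$ is a pair $(x,y)$ of distinct elements of $X$ such that every $s \in P$ with $s(x) \in B$ has $s(y) \in C$. Being a witness is $Z$-r.e. Shrinking $X$ at most once for each pair $(B,C)$, we may assume that either $(B,C)$ has no witness at all, or every infinite $Z$-recursive subset of $X$ contains a witness for it. In the second case, write $B \prec C$. Thus a single witness now implies $B \prec C$.

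The relation $\prec$ is transitive. Suppose that $B \prec C \prec E$. Choose a $Z$-recursive sequence of witnesses $(u_n,v_n)$ for $(B,C)$, each lying entirely above the previous one. The set $\{v_n : n \in \omega\}$ is infinite and $Z$-recursive, so it contains a witness $(v_m,v_n)$ for $(C,E)$. Then $(u_m,v_n)$ is a witness for $(B,E)$.

The relation $\prec$ is also irreflexive. Suppose that $B \prec B$. This is hypothesis (ii) of Lemma~\ref{lem-prop}. Hypothesis (i) holds as well. For if it failed for $F$, then there would be an infinite $Z$-recursive $X' \subseteq X$ on which no $s \in P$ with $s[F] \subseteq B$ takes a value in $B$. The quadruple $(Z, \{s \in P : s[F] \subseteq B\}, X', A \setminus B)$ would then contradict minimality. So Lemma~\ref{lem-prop} applies, and its conclusion contradicts~($\dagger$).

\medskip

\noindent\emph{Step 2: no member of $\mc{B}$ is $3$-absorbing in $A$.}
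Otherwise, by Step~1, we may choose a $3$-absorbing $B \in \mc{B}$ that is $\prec$-maximal among the $3$-absorbing members of $\mc{B}$. Let $t$ be a polymorphism witnessing that $B$ is $3$-absorbing.

For distinct $x, y \in X$, consider the non-empty subuniverse
\[
C = \{s(y) : s \in P \text{ and } s(x) \in B\}.
\]
It is $3$-absorbing via $t$. To see this, take three elements of $A$, two of which are in $C$. Realize them at $y$ by three members of $P$, two of which send $x$ into $B$, and apply $t$ to these members. If $C \neq A$, then $(x,y)$ witnesses $B \prec C$, contrary to the choice of $B$. So $C = A$. In particular, any two elements of $X$ are sent into $B$ by a single member of $P$.

By induction on $n$, the same holds for any $n$ distinct elements $x_1, \dots, x_n$ of $X$. For $n \geq 3$ and $i = 1,2,3$, choose $s_i \in P$ sending all of them except possibly $x_i$ into $B$. Then $t(s_1,s_2,s_3)$ is in $P$ and sends all of them into $B$. By compactness, some $s \in P$ has $s[X] \subseteq B$. This contradicts~($\dagger$).

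\medskip

\noindent\emph{Step 3: pairs are independent in a simple quotient.}
Let $\alpha$ be a maximal proper congruence of $A$, and let $S = A/\alpha$. Then $S$ is simple. It has no non-empty proper $3$-absorbing subuniverse, because the preimage of one would contradict Step~2. Each $\alpha$-class belongs to $\mc{B}$.

For $s \in P$ and $x \in X$, let $\bar s(x) \in S$ be the class of $s(x)$. For finite $F \subseteq X$, let
\[
R_F = \{\bar s{\restriction}F : s \in P\} \subseteq S^F.
\]
This relation is invariant. Call $F$ \emph{independent} if $R_F = S^F$. Subsets of independent sets are independent, and singletons are independent.

So is every pair $\{x,y\}$. Otherwise, by Lemma~\ref{lem-simple}(\ref{it-binary}), there is a permutation $\pi$ of $S$ with $\bar s(y) = \pi(\bar s(x))$ for all $s \in P$. Then $(x,y)$ witnesses $B \prec \pi(B)$ for every $\alpha$-class $B$. As $\pi$ has finite order, this contradicts Step~1.

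It now suffices to find an infinite $H \subseteq X$ such that all finite subsets of $H$ are independent and $Z \oplus H$ is weak. By compactness, some $s \in P$ will then send all of $H$ into one $\alpha$-class, contradicting~($\dagger$).

\medskip

\noindent\emph{Step 4: finding an infinite independent set.}
Assume (a). If $X$ had a dependent finite subset, then a minimal one, $F$, would have at least three elements by Step~3. Lemma~\ref{lem-simple}(\ref{it-abelian}), applied to $R_F$, would show that $S$ is abelian. This is impossible by Theorem~\ref{thm-algebra}(\ref{it-bw}). So we may take $H = X$.

Assume (b). Let $F \subseteq X$ be an independent set of size $n$, and suppose that $x \in X \setminus F$ is such that $F \cup \{x\}$ is dependent. Choose a minimal $F_0 \subseteq F$ with $F_0 \cup \{x\}$ dependent. Omitting any one element from $F_0 \cup \{x\}$ leaves an independent set. So, by Lemma~\ref{lem-simple}(\ref{it-function}), there is a function $f_x \colon S^F \to S$ with
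\[
\bar s(x) = f_x(\bar s{\restriction}F) \quad \text{for all } s \in P.
\]
Different $x$ have different functions $f_x$, because pairs are independent. Hence there are at most $b_n = |S|^{|S|^n}$ such $x$.

Split $X$, recursively in $Z$, into consecutive finite sets $J_0, J_1, \dots$, where $|J_n|$ is a power of $2$ that is at least $2^{n+2} b_n$. Use successive bits of a random $Y \in 2^\omega$ to choose $x_n \in J_n$ uniformly and independently. Given that $\{x_0, \dots, x_{n-1}\}$ is independent, the probability that $\{x_0, \dots, x_n\}$ is dependent is at most $2^{-n-2}$. So, with probability at least $1/2$, all finite subsets of $H = \{x_n : n \in \omega\}$ are independent. By (b), we may choose such a $Y$ with $Z \oplus Y$ weak. Then $Z \oplus H \leqT Z \oplus Y$ is weak as well.
\end{proof}

\begin{Theorem}\label{thm-models}{\ }
\begin{enumerate}
\item There is an $\omega$-model of $\rca$ that satisfies $\rcsp(\Gamma)$ for every template $\Gamma$ of bounded width and contains no diagonally non-recursive function.
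\item There is an $\omega$-model of $\wwkl$ that satisfies $\rcsp(\Gamma)$ for every Taylor template $\Gamma$ and does not satisfy $\rwkl$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1): Call a set weak if it meets $T_{\mathrm{diag}}$. The empty set is weak, and there are countably many templates up to isomorphism. Using Proposition~\ref{prop-solve}(a) and the usual bookkeeping, build weak sets $\emptyset = Z_0 \leqT Z_1 \leqT \cdots$ with the following property. Whenever a locally satisfiable instance over a template of bounded width and an infinite set $X$ are recursive in some $Z_n$, some $Z_m$ computes an infinite homogeneous subset of $X$. The sets recursive in some $Z_n$ form the desired model.

(2): Call a set weak if it meets $T_k$ for every $k \geq 1$. By Lemma~\ref{lem-targets}, the empty set is weak and hypothesis (b) of Proposition~\ref{prop-solve} holds. Build the sequence as before, now for all Taylor templates. At every other step, put $Z_{n+1} = Z_n \oplus Y$, where $Y$ is Martin-L\"of random relative to $Z_n$ and $Z_n \oplus Y$ is weak. Almost every $Y$ has both properties.

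The resulting model satisfies $\wwkl$ and all the required principles. Take a recursive tree whose paths are the members of $Q$. By compactness, some member of $Q$ is constant on any given homogeneous set for this tree. By Lemma~\ref{lem-targets}(2), the model contains no infinite such set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The first assertion is in Proposition~\ref{prop-rwkl}. Item (1) follows from Propositions~\ref{prop-w1} and~\ref{prop-notw1}. Item (2) follows from Proposition~\ref{prop-dnr} and Theorem~\ref{thm-models}(1). Item (3) follows from Proposition~\ref{prop-rwkl} and Theorem~\ref{thm-models}(2).
\end{proof}

Theorem~\ref{thm-main} does not determine the implications among the principles inside the two middle classes, and we leave these open.

\begin{Question}
Does $\rcol_2$, or $\rcsp(\lin_2)$, imply the Ramsey-type principle for $2$-SAT?
\end{Question}

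\begin{Question}
Is there a template $\Gamma$, not of width $1$, such that $\rca + \dnr \vdash \rcsp(\Gamma)$?
\end{Question}

\section{Two applications of the weak Rival--Sands theorem}\label{sec-wrsg}

An instance of the problem $\wrsg$ is an infinite graph. A solution is an infinite set $H$ of vertices, each of which has either at most one or infinitely many neighbors in $H$. The refined problem $\wrsgr$ replaces ``at most one'' by ``none,'' so $\wrsg \leqW \wrsgr$. Fiori-Carones, Shafer, and Sold\`a proved that $\rt^2_2 \leqW \wrsg \ast \wrsg \ast \wrsg$, where $\ast$ is the compositional product. They asked whether two factors are enough, for either version~\cite[Corollary~7.15 and Question~7.16]{FSS}.

We use the following parts of~\cite[Lemma~7.3]{FSS}. Every infinite graph $G$ has a $\wrsgr$-solution recursive in $G'$. If no solution is recursive in $G$, then $G$ has an infinite independent set, and every characteristic string of a finite independent set extends to a solution.

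We also use what Jockusch's construction in~\cite[Theorem~3.1]{Jockusch} shows about finite sets.

\begin{Lemma}\label{lem-jockusch}
There is a recursive $c \colon [\omega]^2 \to 2$ for which no $0'$-recursive sequence of canonical indices of finite sets $(F_n : n \in \omega)$, with $|F_n| = n$, has every $F_n$ contained in an infinite homogeneous set.
\end{Lemma}

\begin{proof}
At stage $s$, consider each $e < s$ in turn. Suppose that the stage $s$ approximation to $\Phi_e(0')(2e+2)$ codes a set of $2e+2$ numbers below $s$. At most $2e$ of them have been used at this stage by smaller indices. Choose two unused ones, $y$ and $z$, and put $c(y,s) = 0$ and $c(z,s) = 1$. Give all remaining pairs $(x,s)$ color $0$.

If $\Phi_e(0')(2e+2)$ codes a set $F$ of size $2e+2$, then $c(\cdot,s)$ is non-constant on $F$ for all large $s$. So $F$ is contained in no infinite homogeneous set.
\end{proof}

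\begin{Theorem}\label{thm-wrsg}
$\rt^2_2 \nleqW \wrsgr \ast \wrsgr$. Hence also $\rt^2_2 \nleqW \wrsg \ast \wrsg$.
\end{Theorem}

\begin{proof}
Suppose otherwise. Unwinding the compositional product (see~\cite{BP}) gives functionals $\Phi$, $\Theta$, and $\Psi$ with the following properties for every coloring $c$. First, $\Phi(c)$ is an infinite graph. Second, $\Theta(c,H_1)$ is an infinite graph for every solution $H_1$ to $\Phi(c)$. Third, $\Psi(c,H_1,H_2)$ is an infinite homogeneous set for $c$ for every solution $H_2$ to $\Theta(c,H_1)$.

Take $c$ from Lemma~\ref{lem-jockusch}, and take a solution $H_1 \leqT 0'$ to $\Phi(c)$. Then $G = \Theta(c,H_1)$ is recursive in $0'$. It has no $G$-recursive solution, for otherwise $0'$ would compute an infinite homogeneous set for $c$.

Given $n$, use $0'$ to search for a characteristic string $\sigma$ of a finite independent set in $G$ such that $\Psi(c,H_1,\sigma)$ outputs $1$ on at least $n$ numbers. Let $F_n$ consist of $n$ of these numbers. The search ends because $G$ has an infinite independent set, and such a set is a solution. Since $\sigma$ extends to a solution, $F_n$ is contained in an infinite homogeneous set for $c$. This contradicts Lemma~\ref{lem-jockusch}.
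\end{proof}

\end{document}
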